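\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathrm d}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\Ren}{\mathsf R}
\newcommand{\mmid}{\mathbin{\|}}
\newcommand{\deq}{\coloneqq}
\newcommand{\aux}{\mathsf{aux}}
\newcommand{\bP}{\boldsymbol P}
\newcommand{\hP}{\hat{\boldsymbol P}{}}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\Ew}{\mathcal E^{\rm w}}
\newcommand{\Es}{\mathcal E^{\rm s}}
\newcommand{\bEw}{\bar{\mathcal E}^{\rm w}}
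\newcommand{\bEs}{\bar{\mathcal E}^{\rm s}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\law}{law}

\title{A Short Proof of the KL Local Error Framework\\ for Underdamped Langevin Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Altschuler, Chewi, and Zhang showed that the one-step weak and strong errors of a discretization of underdamped Langevin dynamics control its long-time error in KL divergence. This theorem underlies their ballistic acceleration result for log-concave sampling. We give a short proof of it. We regard the algorithm as the exact diffusion interrupted by jumps, and we follow it with a controlled diffusion in continuous time. A single weighted squared distance decreases between jumps, and its decrease bounds both the cost of the control and the cross terms created by the jumps. The theorem follows by telescoping. The proof also relaxes two step size conditions and removes one error term. From it we recover the $\kappa^{5/6}$ and $\kappa d^{1/3}$ guarantees for the randomized midpoint method.
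\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Many algorithms for sampling from a density $\pi\propto\exp(-V)$ on $\R^d$ are discretizations of the underdamped Langevin diffusion with friction $\gamma>0$,
\begin{equation}\label{eq:ULD}\tag{$\mathsf{ULD}$}
\D X_t=P_t\,\D t\,,\qquad \D P_t=\{-\nabla V(X_t)-\gamma P_t\}\,\D t+\sqrt{2\gamma}\,\D B_t\,,
\end{equation}
which preserves $\bpi\deq\pi\otimes\mathcal N(0,I)$. For convex $V$ and suitably low friction, its relaxation time is the square root of that of the overdamped diffusion~\cite{CLW23}.

\paragraph{Local error analysis.} Two obstacles arise in passing this speed-up to an algorithm. At low friction the synchronous coupling does not contract, so the usual Wasserstein error bounds grow exponentially in time. Also, accurate schemes such as the randomized midpoint method~\cite{SL19} look ahead along the Brownian path, so the classical Girsanov theorem does not apply to them directly. Altschuler, Chewi, and Zhang overcame both with their KL local error framework~\cite[Theorem 4.1]{ACZ25}, and used it to obtain an iteration complexity sublinear in the condition number $\kappa$.

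\subsection{Contribution}

We give a shorter proof of this framework that treats all regimes of convexity and friction at once (Theorem~\ref{thm:main}). The proof consists of Lemma~\ref{lem:diss} and \S\S\ref{ssec:jumps}--\ref{ssec:final}. It uses only Girsanov's theorem and basic properties of the KL divergence. Lemma~\ref{lem:diss} also gives the Harnack inequalities of~\cite[Theorem 3.2]{ACZ25} in a few lines.

\paragraph{Sharper statement.} Let $\beta$ be the smoothness of $V$ and $h$ the step size. The hypothesis $h\lesssim\gamma/\beta$ is relaxed to $h\lesssim\beta^{-1/2}$. The additional hypothesis $h\lesssim\beta^{-1/2}\kappa^{-1}$ in the strongly convex case is dropped. In the weakly convex case, the coefficient of the strong error grows logarithmically in time instead of linearly.

\paragraph{Applications to sampling.} In \S\ref{sec:app} we derive the two main applications of~\cite{ACZ25} from one discretization bound: the randomized midpoint method reaches KL error $\varepsilon^2$ in $\widetilde O(\kappa^{5/6}d^{5/3}/\varepsilon^{2/3})$ steps at low friction, and in $\widetilde O(\kappa d^{1/3}/\varepsilon^{2/3})$ steps at high friction. As in that paper, the first uses the known convergence rate of the continuous-time diffusion. No result of~\cite{ACZ25} is used.

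\subsection{Techniques}

\paragraph{Starting point.} Following Arnaudon, Thalmaier, and Wang~\cite{ATW06}, one compares two processes by steering an auxiliary process from one to the other and paying for the steering in KL divergence. For~\ref{eq:ULD}, a suitable feedback control and a time-dependent norm were found in~\cite[\S3]{ACZ25}. We use both, up to constants. To handle discretizations, that paper replaces the control by impulses at the grid times. This requires a second, perturbative contraction analysis. It then solves a distance recursion and estimates the resulting double integrals regime by regime~\cite[\S\S4.3--4.5 and Appendix B]{ACZ25}. Three observations replace these steps.

\paragraph{Put the jumps in the algorithm.} Any scheme can be realized as the exact diffusion together with a jump, equal to the local error, at the end of each step. The continuous-time control can follow such a path without modification. It reacts to an error only after the step has ended, so it is adapted even when the scheme looks ahead.

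\paragraph{Track the remaining cost.} We weight the gap $\xi_t$ between the two processes so that $\norm{\xi_t}^2$ bounds the KL cost of closing it. Costs then telescope, and no recursion has to be solved. Weighting a coupling distance in this way is familiar from Wang's Harnack inequalities for elliptic diffusions~\cite{Wan11}.

\paragraph{Bound the motion by the dissipation.} Local error analysis must control the correlation between the error in a step and the motion of the gap during that step~\cite{MT21}. We show that the squared motion is at most a constant times the decrease of $\norm{\xi_t}^2$. This is an analogue of co-coercivity in convex optimization. The correlation is then absorbed by Young's inequality, which accounts for the improvements in the convex cases.

\subsection{Related work}

\paragraph{KL local error analysis.} The framework of~\cite{ACZ25} extends the elliptic one of~\cite{AC24}, which rests on the shifted composition rule~\cite{AC23}. The later developments that we know of~\cite{ZDLG26,LN26} keep the discrete shifts. An anticipative Girsanov theorem gives another route for specific midpoint schemes~\cite{Zha25}, but it does not give a theorem in terms of local errors.

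\paragraph{Harnack inequalities.} For~\ref{eq:ULD} these originate with Guillin and Wang~\cite{GW12}. The control of~\cite{ACZ25} was recently combined with reflection coupling to obtain decay for non-convex potentials~\cite{HN26}.

\paragraph{Faster samplers.} Better complexities are now known for other algorithms; see~\cite{CCRZ26,CCLZ26a,CCLZ26b}. We do not claim the best rates for sampling.

\section{Preliminaries}

We write $\psi=(x,p)$ for points of $\R^{2d}$, $\bP_t$ for the kernel of~\ref{eq:ULD} at time $t$, and $\mathcal P_2$ for the laws on $\R^{2d}$ with finite second moment. The symbols $\lesssim$, $\asymp$ hide universal constants, and $\widetilde O$, $\widetilde\Theta$ also hide logarithms. We set $a_\pm\deq\max\{\pm a,0\}$ and $1/0\deq\infty$.

Let $\Ren_q(\mu\mmid\nu)\deq\frac1{q-1}\log\E_\nu[(\D\mu/\D\nu)^q]$ be the R\'enyi divergence, so that $\Ren_1=\KL$ and $\Ren_2=\log(1+\chi^2)$. We use the data processing inequality~\cite{EH14} and the Donsker--Varadhan formula
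\begin{equation}\label{eq:DV}
\KL(\mu\mmid\nu)=\sup_{f\text{ bounded}}\{\E_\mu f-\log\E_\nu e^f\}\,.
\end{equation}
Applying~\eqref{eq:DV} to $f/2$ and then the Cauchy--Schwarz inequality gives the weak triangle inequality
\begin{equation}\label{eq:triangle}
\KL(\mu\mmid\pi)\le2\,\KL(\mu\mmid\nu)+\Ren_2(\nu\mmid\pi)\,.
\end{equation}
We need Girsanov's theorem in the following standard form.

\begin{lemma}[Cost of a control]\label{lem:girsanov}
Let $\nabla V$ be Lipschitz, $B$ an $(\mathcal F_s)$-Brownian motion, and $u$ progressively measurable. Let $\psi^u$ solve~\ref{eq:ULD} with $u_s\,\D s$ added to the momentum equation, from an $\mathcal F_0$-measurable point with law $\bnu$. With $U\deq\frac1{4\gamma}\int_0^t\norm{u_s}^2\,\D s$ and $q\ge1$,
\[
\KL(\law(\psi^u_t)\mmid\bnu\bP_t)\le\E U\,,\qquad \Ren_q(\law(\psi^u_t)\mmid\bnu\bP_t)\le q\,\norm U_{L^\infty}\,.
\]
\end{lemma}
\begin{proof}
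Suppose that $U$ is bounded, and let $Y\deq(2\gamma)^{-1/2}\int_0^t\langle u_s,\D B_s\rangle$. By Girsanov's theorem, $\psi^u_t\sim\bnu\bP_t$ under $e^{-Y-U}\,\D\mathbb P$. Both bounds follow by data processing, since $\E[Y+U]=\E U$ and $\E e^{(q-1)(Y+U)}\le e^{q(q-1)\norm U_{L^\infty}}$. If only $\E U<\infty$, switch $u$ off when its energy reaches $k$, let $k\to\infty$, and use the lower semicontinuity of $\KL$.
\end{proof}

\section{Harnack inequalities via a dissipation estimate}

\subsection{Main result}

The following assumption is in force throughout.

\begin{assumption}[Hessian bounds]\label{as:hess}
$V\in C^2(\R^d)$ and $\alpha I\preceq\nabla^2V\preceq\beta I$, where $-\beta\le\alpha\le\beta$.
\end{assumption}

As in~\cite{ACZ25}, let $\omega\deq\alpha/(3\gamma)$ if $\gamma\ge\sqrt{32\beta}$ (\emph{high friction}), and $\omega\deq-\sqrt\beta/3$ otherwise (\emph{low friction}). Given a horizon $T>0$, define for $0\le t<T$
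\[
\eta_t\deq\frac{\omega}{e^{\omega(T-t)}-1}\,,\qquad \gamma_t\deq\gamma+24\eta_t\,,\qquad \lambda_t\deq\omega_++\eta_t\,,\qquad C(T)\deq\frac{\eta_0\gamma_0^2}{\gamma}\,,
\]
where $\eta_t\deq1/(T-t)$ if $\omega=0$. We have $\dot\eta_t=\eta_t\,(\omega+\eta_t)$ and $\eta_t=\omega_-+|\omega|/(e^{|\omega|(T-t)}-1)$. Using $e^a-1\ge ae^{a/2}$ for $a\ge0$, we record
\begin{equation}\label{eq:eta}
0<\frac{\dot\gamma_t}{\gamma_t}\le\frac{\dot\eta_t}{\eta_t}\le\lambda_t\,,\qquad
\frac{\eta_t}{\lambda_t}=e^{-\omega_+(T-t)}\,,\qquad
\omega_-<\eta_t\le\omega_-+\frac{e^{-|\omega|(T-t)/2}}{T-t}\,.
\end{equation}

\begin{theorem}[Harnack inequalities]\label{thm:harnack}
For all $q\ge1$ and $x,p,\bar x,\bar p\in\R^d$,
\[
\Ren_q(\delta_{x,p}\bP_T\mmid\delta_{\bar x,\bar p}\bP_T)\lesssim q\,C(T)\,\{\norm{x-\bar x}^2+\gamma_0^{-2}\norm{p-\bar p}^2\}\,.
\]
\end{theorem}

Here $C(T)\asymp\eta_0^3/\gamma+\gamma\eta_0$ is the constant $C(\alpha,\beta,\gamma,T)$ of~\cite[Theorem 3.2]{ACZ25} with $c=1$ in place of $c=1/48$, a change that can only decrease it. Our $\gamma_0$ agrees with theirs up to constants.

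\subsection{Construction of the auxiliary process}

Given an adapted \emph{target} process $\psi_t=(X_t,P_t)$, let $\psi^\aux_t=(X^\aux_t,P^\aux_t)$ solve
\begin{equation}\label{eq:aux}
\D X^\aux_t=P^\aux_t\,\D t\,,\qquad
\D P^\aux_t=\{-\nabla V(X^\aux_t)-\gamma P^\aux_t+u_t\}\,\D t+\sqrt{2\gamma}\,\D B_t\,,
\end{equation}
where
\[
(y_t,v_t)\deq\psi_t-\psi^\aux_t\,,\qquad u_t\deq6\eta_t\,(4v_t+\gamma_ty_t)\,.
\]
The drift is Lipschitz in $\psi^\aux$, uniformly on compact subintervals of $[0,T)$, so there is a unique strong solution. Define the \emph{weighted gap}
\begin{equation}\label{eq:xi}
\xi_t\deq\sqrt{\frac{\eta_t}\gamma}\,(v_t,\;v_t+\gamma_ty_t)\,,\qquad\text{so that}\qquad
\norm{\xi_t}^2\asymp\frac{\eta_t}\gamma\,\{\gamma_t^2\norm{y_t}^2+\norm{v_t}^2\}\,.
\end{equation}
With constant friction and no weight, these are the coordinates of~\cite{DR20}.

\subsection{Dissipation of the weighted gap}

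\begin{lemma}[Dissipation]\label{lem:diss}
On any interval where the target solves~\ref{eq:ULD} driven by $B$, the path $\xi$ is $C^1$ and
\[
\frac{\norm{u_t}^2}\gamma+\lambda_t\norm{\xi_t}^2+\frac{\norm{\dot\xi_t}^2}{\gamma_t}\lesssim-\frac{\D}{\D t}\norm{\xi_t}^2\,.
\]
\end{lemma}
\begin{proof}
Write $\nabla V(X_t)-\nabla V(X^\aux_t)=Hy_t$, where $H$ is the average of $\nabla^2V$ along the segment between the two points. Let $A\deq H/\gamma_t+6\eta_tI$. We claim that
\begin{equation}\label{eq:A}
3\lambda_tI\preceq A\preceq\tfrac12\gamma_tI\,.
\end{equation}
At low friction, $\gamma_t\ge24\omega_-=8\sqrt\beta$. So $\gamma_t^2\ge32\beta$ in all cases, and $A\preceq(\frac1{32}+\frac14)\gamma_tI$. For the lower bound it suffices that $\alpha/\gamma_t\ge3\omega_+-3\eta_t$. If $\omega\ge0$, then $\alpha/\gamma_t=3\omega-24\eta_t\alpha/(\gamma\gamma_t)\ge3\omega-\eta_t$. If $\omega<0$, then $\alpha/\gamma_t$ is at least $\alpha/\gamma$ at high friction and at least $-\sqrt\beta/8$ at low friction, so $\alpha/\gamma_t\ge3\omega\ge-3\eta_t$. This proves~\eqref{eq:A}.

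The noise cancels in the gap. With $z_t\deq v_t+\gamma_ty_t$, we have $\dot y_t=v_t$ and
\[
\dot v_t=-\gamma_tv_t-A\,(z_t-v_t)\,,\qquad \dot z_t=-A\,(z_t-v_t)+\frac{\dot\gamma_t}{\gamma_t}\,(z_t-v_t)\,.
\]
Hence $\dot\xi_t=-M\xi_t+R\xi_t$, where
\[
M\deq\begin{bmatrix}\gamma_tI-A&A\\-A&A\end{bmatrix},\qquad
R\deq\frac{\dot\eta_t}{2\eta_t}\begin{bmatrix}I&0\\0&I\end{bmatrix}+\frac{\dot\gamma_t}{\gamma_t}\begin{bmatrix}0&0\\-I&I\end{bmatrix}.
\]
By~\eqref{eq:eta}, $\norm R_{\rm op}\le(\frac12+\sqrt2)\lambda_t\le2\lambda_t$. Write $\xi_t=(\xi',\xi'')$. The off-diagonal blocks of $M$ cancel in its quadratic form, so~\eqref{eq:A} gives
\[
Q\deq\langle\xi_t,M\xi_t\rangle\ge\tfrac12\gamma_t\norm{\xi'}^2+\langle\xi'',A\xi''\rangle\ge3\lambda_t\norm{\xi_t}^2\,.
\]
Therefore $-\frac12\frac{\D}{\D t}\norm{\xi_t}^2\ge Q-2\lambda_t\norm{\xi_t}^2\ge Q/3$. It remains to bound the first and third terms of the statement by $Q$. By~\eqref{eq:xi}, $\norm{u_t}^2/\gamma\lesssim\eta_t\norm{\xi_t}^2\le Q$. Since $A^2\preceq\gamma_tA$ and $\lambda_t\le\gamma_t$ by~\eqref{eq:A},
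\[
\norm{\dot\xi_t}^2\lesssim\gamma_t^2\norm{\xi'}^2+\norm{A\xi''}^2+\lambda_t^2\norm{\xi_t}^2\lesssim\gamma_tQ\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harnack}]
Let the target solve~\ref{eq:ULD} from $(x,p)$, and start $\psi^\aux$ at $(\bar x,\bar p)$. By Lemma~\ref{lem:diss}, almost surely $\gamma^{-1}\int_0^T\norm{u_t}^2\,\D t\lesssim\norm{\xi_0}^2$ and $\norm{\xi_t}\le\norm{\xi_0}$. As $t\nearrow T$ we have $\eta_t\to\infty$, so $(y_t,v_t)\to0$ by~\eqref{eq:xi}. Thus $\psi^\aux$ extends to a solution of~\eqref{eq:aux} on $[0,T]$ with $\psi^\aux_T=\psi_T$. Apply Lemma~\ref{lem:girsanov} and~\eqref{eq:xi}.
\end{proof}

\section{KL local error framework}

\subsection{Main result}

Let $\mathcal W_2$ be the $2$-Wasserstein distance for the norm $(\norm x^2+\gamma_0^{-2}\norm p^2)^{1/2}$.

\begin{theorem}[KL local error framework]\label{thm:main}
Let $h\,(\gamma+\sqrt\beta)\le1$, $T\deq Nh$, and $\bP\deq\bP_h$. Let $\hP$, $\hP'$ be Markov kernels on $\R^{2d}$. Suppose that there are couplings of $(X_h,P_h)\sim\delta_{x,p}\bP$ and $(\hat X_h,\hat P_h)\sim\delta_{x,p}\hP$, measurable in $(x,p)$, such that for all $x,p,\bar x,\bar p$:
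\begin{enumerate}
\item (weak error) $h^{-1}\norm{\E\hat X_h-\E X_h}\vee\norm{\E\hat P_h-\E P_h}\le\Ew(x,p)$;
\item (strong error) $h^{-1}\norm{\hat X_h-X_h}_{L^2}\vee\norm{\hat P_h-P_h}_{L^2}\le\Es(x,p)$;
\item (cross-regularity) $\KL(\delta_{x,p}\hP'\mmid\delta_{\bar x,\bar p}\bP)\lesssim\frac{\norm{x-\bar x}^2}{\gamma h^3}+\frac{\norm{p-\bar p}^2}{\gamma h}+b(x,p)^2$.
\end{enumerate}
For $f\in\{\Ew,\Es,b\}$, put $f_n\deq\norm f_{L^2(\bmu\hP^n)}$ and $\bar f\deq\max_{n<N}f_n$. Then, for all $\bmu,\bnu\in\mathcal P_2$,
\[
\KL(\bmu\hP^{N-1}\hP'\mmid\bnu\bP^N)\lesssim C(T)\,\mathcal W_2^2(\bmu,\bnu)+\mathtt{Err}+\bar b^2\,,
\]
where
\[
\mathtt{Err}\deq\frac{T\wedge\omega_+^{-1}}{\gamma h^2}\,(\bEw)^2+\frac1{\gamma h}\Bigl[\log\frac{T\wedge|\omega|^{-1}}h+\omega_-T\Bigr](\bEs)^2\,.
\]
\end{theorem}

\begin{remark}[Comparison with {\cite[Theorem 4.1]{ACZ25}}]
That theorem assumes $h\le c\,(\gamma^{-1}\wedge\gamma/\beta)$ for a small constant $c$. This implies our hypothesis, because $\gamma^{-1}\wedge\gamma/\beta\le\beta^{-1/2}$. Its three cases follow by substituting the value of $\omega$.
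\begin{itemize}
\item \textbf{Strongly convex} ($\alpha>0$, $\gamma=\sqrt{32\beta}$). Here $\gamma\omega=\alpha/3$, so
\[
\mathtt{Err}\lesssim\frac{(\bEw)^2}{\alpha h^2}+\frac{(\bEs)^2}{\beta^{1/2}h}\log\frac1{\omega h}\,.
\]
This is the original bound, without the condition $h\lesssim\beta^{-1/2}\kappa^{-1}$.
\item \textbf{Weakly convex} ($\alpha=0$, $\gamma=\sqrt{32\beta}$). Here $\omega=0$, so
\[
\mathtt{Err}\lesssim\frac{T\,(\bEw)^2}{\beta^{1/2}h^2}+\frac{(\bEs)^2}{\beta^{1/2}h}\log\frac Th\,.
\]
This is the original bound, without the term $\beta^{1/2}T\,(\bEs)^2$.
\item \textbf{Semi-convex} ($\alpha=-\beta$, $\gamma\le\sqrt{32\beta}$). Here $\omega_-\asymp\sqrt\beta$, which gives the original bound
\[
\mathtt{Err}\lesssim\frac{T\,(\bEw)^2}{\gamma h^2}+\frac{(\bEs)^2}{\gamma h}\Bigl[\log\frac{T\wedge\beta^{-1/2}}h+\beta^{1/2}T\Bigr]\,.
\]
\end{itemize}
\end{remark}

\subsection{The algorithm as a diffusion with jumps}\label{ssec:jumps}

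We may assume that $\Ew_n$ and $\Es_n$ are finite for $n\le N-2$. We work on the interval $[0,T-h]$. Since $\gamma h\le1$ and $|\omega|h\le1/3$, the definition of $\eta$ and~\eqref{eq:eta} give, for $t\le T-h$ and $n\le N-2$,
\begin{equation}\label{eq:scales}
\lambda_t\le\gamma_t\lesssim1/h\,,\qquad \eta_{(n+1)h}\lesssim\eta_{nh}\,,\qquad \eta_{T-h}\asymp\gamma_{T-h}\asymp1/h\,.
\end{equation}

Let $(\psi_0,\psi^\aux_0)$ be a $\mathcal W_2$-optimal coupling of $\bmu$ and $\bnu$, independent of $B$. For $n=0,\dots,N-2$, let the target $\psi$ solve~\ref{eq:ULD} on $[nh,(n+1)h)$. Then use fresh randomness to draw $\psi_{(n+1)h}$ from the conditional law of $(\hat X_h,\hat P_h)$ given $(X_h,P_h)=\psi_{(n+1)h-}$, under the coupling started at $\psi_{nh}$.

Let $\mathcal F_t$ be generated by the initial pair, the path of $B$ up to time $t$, and the draws made up to time $t$. Then $B$ is an $(\mathcal F_t)$-Brownian motion. Given $\mathcal F_{nh}$, the pair $(\psi_{(n+1)h-},\psi_{(n+1)h})$ has the law of the prescribed coupling. In particular, $\psi_{nh}\sim\bmu\hP^n$.

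Let $\psi^\aux$ follow this target according to~\eqref{eq:aux}. It is continuous, so the jumps of $(y,v)$ are exactly the local errors. Define
\[
\Delta_n\deq\norm{\xi_{nh}}^2-\norm{\xi_{(n+1)h-}}^2\quad(n\le N-2)\,,\qquad
\Delta_{N-1}\deq\norm{\xi_{T-h}}^2\,,\qquad
S\deq\sum_{n=0}^{N-1}\E\Delta_n\,.
\]
Between jumps $\norm{\xi_t}$ is non-increasing, and the jumps are square integrable. Thus $\Delta_n\ge0$, each $\xi_{nh}$ is in $L^2$, and $S<\infty$. For $n\le N-2$ and $t\in[nh,(n+1)h)$, Lemma~\ref{lem:diss} gives
\begin{equation}\label{eq:drop}
\frac1\gamma\int_{nh}^{(n+1)h}\norm{u_s}^2\,\D s\lesssim\Delta_n\,,\qquad
\norm{\xi_t-\xi_{nh}}^2\lesssim\Delta_n\,,\qquad
h\lambda_{nh}\norm{\xi_{nh}}^2\lesssim\Delta_n\,.
\end{equation}
The first bound is immediate. The second follows from $\norm{\xi_t-\xi_{nh}}^2\le h\int_{nh}^t\norm{\dot\xi_s}^2\,\D s$ and $h\lesssim1/\gamma_s$. For the third, integrate $\lambda_{nh}\norm{\xi_{nh}}^2\le2\lambda_t\norm{\xi_t}^2+2\lambda_t\norm{\xi_t-\xi_{nh}}^2$ over the step and use $h\lambda_t\lesssim1$. The third bound also holds for $n=N-1$, by~\eqref{eq:scales}.

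\subsection{Telescoping the local errors}

\begin{lemma}[Total dissipation]\label{lem:S}
We have
\[
S\lesssim C(T)\,\mathcal W_2^2(\bmu,\bnu)+\sum_{n=0}^{N-2}\frac{\eta_{nh}}\gamma\Bigl[\frac{(\Ew_n)^2}{h\lambda_{nh}}+(\Es_n)^2\Bigr]\,.
\]
\end{lemma}
\begin{proof}
Fix $n\le N-2$ and $t\deq(n+1)h$. If $(e^x,e^p)$ is the jump of $\psi$ at time $t$, the jump of $\xi$ is $J\deq\sqrt{\eta_t/\gamma}\,(e^p,e^p+\gamma_te^x)$. Let $\bar J\deq\E[J\mid\mathcal F_{nh}]$. By~\eqref{eq:scales} and the local error hypotheses,
\[
\E\norm{\bar J}^2\lesssim\frac{\eta_{nh}}\gamma\,(\Ew_n)^2\,,\qquad \E\norm J^2\lesssim\frac{\eta_{nh}}\gamma\,(\Es_n)^2\,.
\]
Expand $\norm{\xi_{t-}+J}^2$, and apply Young's inequality with the last two bounds of~\eqref{eq:drop}:
\begin{align*}
\E\norm{\xi_t}^2-\E\norm{\xi_{nh}}^2+\E\Delta_n
&=2\,\E\langle\xi_{nh},\bar J\rangle+2\,\E\langle\xi_{t-}-\xi_{nh},J\rangle+\E\norm J^2\\
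&\le\frac12\,\E\Delta_n+O\Bigl(\frac{\E\norm{\bar J}^2}{h\lambda_{nh}}+\E\norm J^2\Bigr)\,.
\end{align*}
Sum over $n$, and note that $\E\norm{\xi_0}^2\asymp C(T)\,\mathcal W_2^2(\bmu,\bnu)$ by~\eqref{eq:xi}.
\end{proof}

\subsection{Computing the final bound}\label{ssec:final}

By Lemma~\ref{lem:girsanov} and the first bound of~\eqref{eq:drop},
\begin{equation}\label{eq:auxKL}
\KL(\law(\psi^\aux_{nh})\mmid\bnu\bP^n)\lesssim S\qquad\text{for all }n<N\,.
\end{equation}
The last step is an instance of the shifted chain rule of~\cite{AC23}, which we derive from~\eqref{eq:DV}. By cross-regularity,~\eqref{eq:xi}, and~\eqref{eq:scales},
\[
\ell\deq\E\,\KL\bigl(\hP'(\psi_{T-h},\cdot)\mmid\bP(\psi^\aux_{T-h},\cdot)\bigr)\lesssim\E\Delta_{N-1}+b_{N-1}^2\,.
\]
For bounded $f$, two applications of~\eqref{eq:DV} give
\[
\E\,(\hP'f)(\psi_{T-h})\le\ell+\E\log(\bP e^f)(\psi^\aux_{T-h})\le\ell+\KL(\law(\psi^\aux_{T-h})\mmid\bnu\bP^{N-1})+\log\E_{\bnu\bP^N}e^f\,.
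\]
Taking the supremum over $f$, we obtain
\begin{equation}\label{eq:finalKL}
\KL(\bmu\hP^{N-1}\hP'\mmid\bnu\bP^N)\lesssim S+b_{N-1}^2\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K\deq(T\wedge|\omega|^{-1})/h$. By~\eqref{eq:eta},
\begin{align}
h\sum_{n<N}\frac{\eta_{nh}}{\lambda_{nh}}&=h\sum_{k=1}^Ne^{-\omega_+hk}\le T\wedge\omega_+^{-1}\,,\notag\\
h\sum_{n<N}\eta_{nh}&\le\omega_-T+\sum_{k=1}^N\frac{e^{-|\omega|hk/2}}k\le\omega_-T+\log K+3\,.\label{eq:sum}
\end{align}
In the last sum, the terms with $k\le K$ contribute at most $1+\log K$. Terms with $k>K$ occur only if $K=1/(|\omega|h)$, and they contribute at most $K^{-1}\cdot2/(|\omega|h)=2$. Now combine~\eqref{eq:finalKL} with Lemma~\ref{lem:S}. If $N=1$, the sum in that lemma is empty. If $N\ge2$, then $K\ge2$, so $3\lesssim\log K$.
\end{proof}

\section{Application to sampling}\label{sec:app}

From now on $\pi\propto\exp(-V)$ is a probability measure and $h\,(\gamma+\sqrt\beta)\le1$.

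\subsection{Randomized midpoint discretization}

Let $\phi(t)\deq(1-e^{-\gamma t})/\gamma\le t$. The solution of~\ref{eq:ULD} from $(x,p)$ satisfies
\begin{equation}\label{eq:duhamel}
\begin{aligned}
X_t&=x+\phi(t)\,p+\int_0^t\phi(t-s)\,\{-\nabla V(X_s)\,\D s+\sqrt{2\gamma}\,\D B_s\}\,,\\
P_t&=e^{-\gamma t}p+\int_0^te^{-\gamma(t-s)}\,\{-\nabla V(X_s)\,\D s+\sqrt{2\gamma}\,\D B_s\}\,.
\end{aligned}
\end{equation}
Replacing $\nabla V(X_s)$ by $\nabla V(x)$ defines the exponential Euler path $(X^+_t,P^+_t)$. Let $\hP'$ be its kernel at time $h$.

Next, draw $\sigma,\tau\in[0,h]$ independently of $B$, with densities proportional to $\phi(h-s)$ and $e^{-\gamma(h-s)}$ respectively. In~\eqref{eq:duhamel} at $t=h$, replace $\nabla V(X_s)$ by $\nabla V(X^+_\sigma)$ in the first line and by $\nabla V(X^+_\tau)$ in the second. This defines $(\hat X_h,\hat P_h)$ and its kernel $\hP$. It is the variant of the randomized midpoint method~\cite{SL19} studied in~\cite{ACZ25}, and it uses three gradients per step.

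The next two estimates are standard, and we prove them in Appendix~\ref{app}. Put
\[
G(x,p)^2\deq d+\norm p^2+\norm{\nabla V(x)}^2/\beta\,.
\]

\begin{lemma}[Local errors]\label{lem:local}
The hypotheses of Theorem~\ref{thm:main} hold with $\Ew\lesssim\beta^2h^4G$, $\Es\lesssim\beta h^2G$, and $b^2\lesssim\beta^2h^3G^2/\gamma$.
\end{lemma}

\begin{lemma}[Change of measure]\label{lem:moment}
For every law $\bmu$ on $\R^{2d}$, $\E_{\bmu}G^2\lesssim d+\KL(\bmu\mmid\bpi)$.
\end{lemma}

\begin{theorem}[Discretization bound]\label{thm:rm}
Let
\[
\theta\deq\frac{\beta^2h^3}\gamma\Bigl[1+\log\frac{T\wedge|\omega|^{-1}}h+\omega_-T\Bigr]\,,\qquad \theta'\deq\frac{\beta^2h^3}{\lambda_0}\,.
\]
If $\theta$ and $\theta'$ are below a small universal constant, then for all $\bmu,\bnu\in\mathcal P_2$,
\[
\KL(\bmu\hP^{N-1}\hP'\mmid\bnu\bP^N)\lesssim C(T)\,\mathcal W_2^2(\bmu,\bnu)+\theta\,\{d+\Ren_2(\bnu\mmid\bpi)\}\,.
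\]
\end{theorem}
\begin{proof}
Let $D\deq d+\Ren_2(\bnu\mmid\bpi)$ and $Z\deq\beta^2h^4\sum_{n<N}(\eta_{nh}/\gamma)\,\E G(\psi_{nh})^2$. Then $Z<\infty$, because $G$ has linear growth and $\hP$ preserves $\mathcal P_2$. By Lemmas~\ref{lem:S} and~\ref{lem:local}, with $\theta'\le1$ and $\eta_{T-h}\asymp1/h$,
\[
S+b_{N-1}^2\lesssim C(T)\,\mathcal W_2^2(\bmu,\bnu)+Z\,.
\]
Since $\gamma_t^2\ge\beta$,
\[
G(\psi_t)^2\lesssim G(\psi^\aux_t)^2+\beta\norm{y_t}^2+\norm{v_t}^2\lesssim G(\psi^\aux_t)^2+\frac\gamma{\eta_t}\norm{\xi_t}^2\,.
\]
Lemma~\ref{lem:moment},~\eqref{eq:triangle},~\eqref{eq:auxKL}, and data processing give $\E G(\psi^\aux_{nh})^2\lesssim D+S$. Hence, by~\eqref{eq:sum} and the third bound of~\eqref{eq:drop}, $Z\lesssim\theta\,(D+S)+\theta'S$. Absorb the multiples of $S$ into the left side above, and apply~\eqref{eq:finalKL}.
\end{proof}

In both applications we choose a parameter $m\ge1$ and set
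\begin{equation}\label{eq:h}
\bar h\deq\sqrt\beta\,h=c\,(m\log(em))^{-1/3}\,,\qquad\text{so that}\qquad \bar h^3\log\frac{em}{\bar h}\lesssim\frac{c^3\log(e/c)}m\,.
\end{equation}
Here $c\in(0,1)$ is a small universal constant. The horizon $T$ is rounded up to a multiple of $h$.

\subsection{Log-concavity at high friction}

\begin{corollary}[Convex case]\label{cor:cvx}
Let $\alpha\ge0$, $\gamma=\sqrt{32\beta}$, $\varepsilon>0$, and $\bmu\in\mathcal P_2$. Let $W$ be the $2$-Wasserstein distance from $\bmu$ to $\bpi$ for the norm $(\norm x^2+\norm p^2/\beta)^{1/2}$. Put $w\deq\kappa=\beta/\alpha$ if $\alpha>0$, and $w\deq1+\beta W^2/\varepsilon^2$ if $\alpha=0$. With $m\deq w+d/\varepsilon^2$ in~\eqref{eq:h}, we have $\KL(\bmu\hP^{N-1}\hP'\mmid\bpi)\le\varepsilon^2$ for
\[
N=\widetilde\Theta\Bigl(\Bigl(\frac{w\,d^{1/3}}{\varepsilon^{2/3}}+w^{4/3}\Bigr)\log\Bigl(e+\frac{\alpha W^2}{\varepsilon^2}\Bigr)\Bigr)\,.
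\]
If $\alpha>0$, the same holds for all larger $N$.
\end{corollary}
\begin{proof}
Take $\bnu=\bpi$ and $T\asymp w\beta^{-1/2}\log(e+\alpha W^2/\varepsilon^2)$ with a large constant, or any larger $T$ if $\alpha>0$. Then $C(T)\lesssim\alpha e^{-\omega T}$ if $\alpha>0$, and $C(T)\lesssim\sqrt\beta/T$ if $\alpha=0$. As $\mathcal W_2(\bmu,\bpi)\le W$, the first term in Theorem~\ref{thm:rm} is a small multiple of $\varepsilon^2$. In both cases $\lambda_0^{-1}\asymp T\wedge\omega^{-1}\asymp w/\sqrt\beta$, so $\theta'\lesssim w\bar h^3$ and $\theta\lesssim\bar h^3\log(ew/\bar h)$. By~\eqref{eq:h}, the quantities $\theta$, $\theta'$, and $\theta d/\varepsilon^2$ are all small.
\end{proof}

For $\alpha>0$, this is the rate $\kappa d^{1/3}/\varepsilon^{2/3}$ of~\cite[Theorem 5.6]{ACZ25}, with its range extended from $\varepsilon^2\lesssim d/\kappa^3$ to $\varepsilon^2\lesssim d/\kappa$. For $\alpha=0$, that theorem gives $w^{5/4}(d/\varepsilon^2)^{1/4}+w^{3/2}$ when $d/\varepsilon^2\lesssim w^3$. Our bound is no larger in that range, and it scales as $\varepsilon^{-8/3}$ instead of $\varepsilon^{-3}$.

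\subsection{Ballistic acceleration at low friction}

Assume that $0\preceq\nabla^2V\preceq\beta I$ and that $\pi$ satisfies the Poincar\'e inequality $\operatorname{var}_\pi f\le\rho^{-1}\E_\pi\norm{\nabla f}^2$. Let $\gamma\asymp\sqrt\rho$ and $\kappa\deq\beta/\rho$; the Cram\'er--Rao inequality gives $\kappa\ge1$. Under these assumptions it is known that, for a universal $c'>0$ and all $\bmu$ and $t$,
\begin{equation}\label{eq:CLW}
\chi^2(\bmu\bP_t\mmid\bpi)\lesssim e^{-c'\sqrt\rho\,t}\,\chi^2(\bmu\mmid\bpi)\,.
\end{equation}
This is due to Cao, Lu, and Wang~\cite[Theorem 1]{CLW23}, under a compactness condition that holds for strongly convex $V$. See~\cite[Theorem 1]{FLL26} for a proof without that condition. (Reversing the momentum turns their $L^2(\bpi)$ decay for observables into decay for densities.) We now recover~\cite[Theorem 5.11]{ACZ25}.

\begin{corollary}[Ballistic acceleration]
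Let $\chi^2\deq\chi^2(\bmu\mmid\bpi)<\infty$, $D\deq d+\log(1+\chi^2)$, and $0<\varepsilon^2\le D$. Put $L\deq\log(e+\chi^2/\varepsilon^2)$. With $m\deq\kappa LD/\varepsilon^2$ in~\eqref{eq:h}, we have $\KL(\bmu\hP^{N-1}\hP'\mmid\bpi)\le\varepsilon^2$ for
\[
N\asymp\frac{\kappa^{5/6}D^{1/3}L^{4/3}}{\varepsilon^{2/3}}\,\log^{1/3}(em)\,.
\]
In particular, $N=\widetilde O(\kappa^{5/6}d^{5/3}/\varepsilon^{2/3})$ if $\log(1+\chi^2)=\widetilde O(d)$.
\end{corollary}
\begin{proof}
The log-concave measure $\bpi$ has all moments, so $\bmu\in\mathcal P_2$ by Cauchy--Schwarz. By~\eqref{eq:CLW}, $\Ren_2(\bmu\bP_T\mmid\bpi)\le\varepsilon^2/2$ for some $T\asymp L/\sqrt\rho$. Apply Theorem~\ref{thm:rm} with $\bnu=\bmu$, taking $\alpha=-\beta$ in Assumption~\ref{as:hess}. Then $\lambda_0\ge\omega_-\asymp\sqrt\beta$, so $\theta'\lesssim\bar h^3$ and
\[
\theta\lesssim\sqrt\kappa\,\bar h^3\,\bigl\{\log(e/\bar h)+\sqrt\kappa\,L\bigr\}\lesssim c^3\log(e/c)\,\frac{\varepsilon^2}D\,.
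\]
For small $c$ this gives $\KL(\bmu\hP^{N-1}\hP'\mmid\bmu\bP^N)\le\varepsilon^2/4$. Conclude by~\eqref{eq:triangle}, noting that $N=T/h\asymp\sqrt\kappa\,L/\bar h$.
\end{proof}

\begin{remark}[Step size]
With the other parameters fixed, this step size scales as $\beta^{-1/2}\kappa^{-1/3}$ up to logarithms. For large $\kappa$ it exceeds $\gamma/\beta\asymp\beta^{-1/2}\kappa^{-1/2}$. The corollary therefore makes use of the relaxed step size hypothesis in Theorem~\ref{thm:main}.
\end{remark}

\appendix
\section{Proofs for Section~\ref{sec:app}}\label{app}

The first proof follows the computations of~\cite{SL19,ACZ25}. The second uses the sub-Gaussianity of the score~\cite{Neg22}, as in~\cite{AC24}.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Drive all processes from $(x,p)$ by the same Brownian motion, and write $G=G(x,p)$. By~\eqref{eq:duhamel}, the finite quantity $a\deq\sup_{t\le h}\norm{X_t-x}_{L^2}$ satisfies
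\[
a\le h\norm p+\tfrac12h^2\,(\norm{\nabla V(x)}+\beta a)+\sqrt{2\gamma dh^3}\,.
\]
Since $\beta h^2\le1$ and $\gamma h\le1$, we get $a\lesssim hG$. Consequently, for $t\le h$,
\[
\norm{X^+_t-X_t}_{L^2}\le\beta h^2a\lesssim\beta h^3G\,,\qquad \norm{X^+_t-x}_{L^2}\lesssim hG\,.
\]

\textbf{Weak and strong errors.} We have
\[
\hat P_h-P_h=\int_0^he^{-\gamma(h-s)}\,\{\nabla V(X_s)-\nabla V(X^+_\tau)\}\,\D s\,.
\]
Its $L^2$ norm is $O(h\beta\cdot hG)$. By the choice of the law of $\tau$, its mean is unchanged if $X^+_\tau$ is replaced by $X^+_s$, so the mean is $O(h\beta\cdot\beta h^3G)$. The same argument applies to the position, with $\sigma$ in place of $\tau$. There the kernel $\phi(h-s)\le h$ supplies the extra factor of $h$.

\textbf{Cross-regularity.} The path $(X^+,P^+)$ solves~\ref{eq:ULD} with the control $\nabla V(X^+_t)-\nabla V(x)$. So Lemma~\ref{lem:girsanov} gives $\KL(\delta_{x,p}\hP'\mmid\delta_{x,p}\bP)\lesssim\beta^2h^3G^2/\gamma$. Theorem~\ref{thm:harnack} with horizon $h$, for which $\eta_0\asymp\gamma_0\asymp1/h$, gives
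\[
\Ren_2(\delta_{x,p}\bP\mmid\delta_{\bar x,\bar p}\bP)\lesssim\frac{\norm{x-\bar x}^2}{\gamma h^3}+\frac{\norm{p-\bar p}^2}{\gamma h}\,.
\]
Combine the two bounds using~\eqref{eq:triangle}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
For $z\in\R^d$ and $X\sim\pi$, smoothness gives
\[
1=\E e^{V(X)-V(X+z)}\ge e^{-\beta\norm z^2/2}\,\E e^{-\langle z,\nabla V(X)\rangle}\,.
\]
Multiply by $e^{\beta\norm z^2/2}$ and average over $z\sim\mathcal N(0,I/(2\beta))$ to get $\E e^{\norm{\nabla V(X)}^2/(4\beta)}\le2^{d/2}$. Also $\E e^{\norm P^2/4}=2^{d/2}$ for $P\sim\mathcal N(0,I)$. Thus $\log\E_{\bpi}e^{G^2/4}\le d$. Apply~\eqref{eq:DV} to truncations of $G^2/4$.
\end{proof}

\end{document}
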